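\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hF}{\widehat{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

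\title{Finite solvable groups decide the calculus of relations\\ in regular Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the free regular Mal'tsev category on a finite category has a conservative regular embedding in a countable power of the category of finite solvable heaps. Thus an inclusion between relations built from a finite commutative diagram holds in all regular Mal'tsev categories as soon as it holds for cosets in finite solvable groups, and there is an algorithm which decides whether it holds. In particular, one can decide whether an idempotent strong linear Mal'tsev condition follows from congruence permutability. Finite nilpotent groups do not suffice. The proof rests on an approximation theorem: for any finite diagram of finite sets, the limit of the free groups on these sets is dense in the limit of the free prosolvable groups.
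\end{abstract}

{\small\textit{2020 Mathematics Subject Classification.} 18E13, 18B15, 08B05, 03B25, 20E18.}

\section{Introduction}

An embedding theorem replaces a class of categories by a single category in which one can compute. Lubkin's theorem~\cite{lubkin} does this for abelian categories, and Barr's~\cite{barr} for regular ones. In the abelian case more is true of the \emph{unconditional} statements, those which compare two relations constructed from a finite commutative diagram. Such a statement amounts to a finite system of linear equations over $\ZZ$. It can therefore be decided, and if it is false it fails in finite abelian groups. Reductions to linear algebra of this kind underlie the test of Hutchinson and Cz\'edli for identities of submodule lattices~\cite{HC} and Posur's machine proofs of diagram lemmas~\cite{posur}.

Regular Mal'tsev categories~\cite{CLP} are a basic setting for diagram chasing without additivity. Jacqmin~\cite{jacqmin} embedded every small one in a power of a category of many-sorted partial algebras. This allows proofs by means of elements and approximate Mal'tsev operations~\cite{BJ}. It does not tell us how to recognise that a statement has no proof, nor whether one may argue in familiar finite objects. We answer both questions for all unconditional statements. Recall that a heap is a group whose identity element has been forgotten.

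\medskip
\noindent\textbf{Main theorem.} \textit{An inclusion between two relations constructed from a diagram of finite shape by finite limits and images holds in all regular Mal'tsev categories if and only if it holds in the category of finite solvable heaps. Whether it holds is decidable.}
\medskip

The precise statement is Theorem~\ref{main}, which also expresses the result as an embedding of free regular Mal'tsev categories. It covers the whole calculus of relations, in all arities. In the pointed case, finite solvable groups replace heaps. The shape of the diagram has to be a finite category, and solvable groups cannot be replaced by nilpotent ones (Examples~\ref{nilpotent} and~\ref{infinite}).

Let us describe the closest earlier work. Hoefnagel, Jacqmin and Janelidze~\cite{HJJ} gave an algorithm for implications between matrix properties of finitely complete categories, and proposed to study the regular and algebraic contexts. In those contexts, terms of unbounded depth intervene. Hoefnagel and Jacqmin~\cite{HJ} studied the conditions which imply the Mal'tsev property, whereas we are concerned with its consequences. It is known that a Mal'tsev operation yields higher operations which cancel like alternating group words. This idea goes back to Sipacheva~\cite{sipacheva,GRS}, and appears in~\cite{BGJLW} under the name of Catalan identities. It reduces our problem to free groups, and our contribution is the passage from free groups to finite ones. The very particular case of that passage in which the conclusion says that one tuple belongs to one relation was conjectured in~\cite{BGJLW}, and proved for arity at most three in~\cite{BGP}.

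Section~\ref{sec:maltsev} uses Jacqmin's theorem to translate an unconditional statement into a system of equations between words, in which the only operation is the substitution of letters for letters. Theorem~\ref{approximation} says that every solution of such a system in free prosolvable groups is a limit of solutions in free groups. To prove it, we show that the linearisation of the free prosolvable group functor is a flat module over the category of finite sets. Section~\ref{sec:flat} gives a criterion for flatness, and Section~\ref{sec:prosolvable} verifies it, using Curtis's connectivity theorem~\cite{curtis}. The embedding theorem is proved in Section~\ref{sec:embedding}, and Section~\ref{sec:applications} draws some consequences.

\section{Regular Mal'tsev categories and heaps}\label{sec:maltsev}

A regular category is a \emph{Mal'tsev category} when all its binary relations are difunctional~\cite{CLP}. A functor is \emph{regular} if it preserves finite limits and regular epimorphisms. We write $\Fin$ for the category of finite sets, including $\varnothing$. If $P$ is a covariant functor, we abbreviate $P(f)(w)$ to $fw$.

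Let $\II$ be a category with finitely many arrows. Consider the language with a sort for each object of $\II$ and a unary function symbol for each arrow. A \emph{regular formula} is built from equations by finite conjunction and existential quantification. Given a diagram $K\colon\II\to\CC$ in a regular category, a regular formula $\varphi(\mathbf x)$ defines a subobject $[\varphi]$ of a finite product of objects of $K$. A \emph{sequent} $\varphi(\mathbf x)\vdash\psi(\mathbf x)$ between regular formulas is \emph{valid in $\CC$} if $[\varphi]\leqslant[\psi]$ for every $K$. These sequents are our unconditional statements.

Let $\MM(\II)$ be the syntactic category~\cite[D1.4]{johnstone} of the theory formed by the sequents valid in all regular Mal'tsev categories. Each relation in $\MM(\II)$ is given by a formula, whose difunctionality belongs to the theory. Hence $\MM(\II)$ is a regular Mal'tsev category. It is the \emph{free} one on $\II$: for $\CC$ regular Mal'tsev, the category of regular functors $\MM(\II)\to\CC$ is equivalent to $\CC^{\II}$.

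A \emph{heap} is a set with a ternary operation such that
$$[x,y,y]=x=[y,y,x]\qquad\text{and}\qquad [[x,y,z],u,v]=[x,y,[z,u,v]].$$
Choosing any element as identity makes a heap into a group with $[x,y,z]=xy^{-1}z$. We call the heap \emph{solvable} if it is empty or if this group is solvable. Finite solvable heaps are closed under finite products and subheaps, so they form a regular Mal'tsev category $\Sol$.

Let $F(X)$ be the free group on $X$. The free heap $H(X)\subseteq F(X)$ consists of the alternating words $x_1x_2^{-1}x_3\cdots x_\ell$ with $\ell$ odd. Those of length at most $\ell$ form a subfunctor $H_\ell$.

We use Jacqmin's theorem in the following form.

\begin{theorem}[{\cite[Section~3.3 and Theorem~4.4]{jacqmin}}]\label{jacqmin}
There is an essentially algebraic theory $\Gamma$ with the following properties.
\begin{enumerate}
\item For each sort $s$ there are a sort $s^+$, total operations $\alpha\colon s\to s^+$ and $\rho\colon s^3\to s^+$, and a partial operation $\pi\colon s^+\to s$, such that
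\begin{equation}\label{approx}
\rho(x,y,y)=\alpha(x)=\rho(y,y,x)
\end{equation}
and such that $\pi(\alpha(x))$ is always defined and equal to $x$.
\item Every small regular Mal'tsev category has a jointly conservative family of functors to $\Mod(\Gamma)$ whose components at all sorts are regular functors to $\Set$.
\end{enumerate}
\end{theorem}

The next lemma is an approximate form of the construction of~\cite{sipacheva,BGJLW}.

\begin{lemma}\label{catalan}
Let $P_0,P_1,\dots$ be functors $\Fin\to\Set$, with natural maps $\iota\colon X\to P_0(X)$, $\alpha\colon P_n\to P_{n+1}$ and $\rho\colon P_n^3\to P_{n+1}$ satisfying~\eqref{approx}. For each odd $\ell$ there are an $n$ and a natural map $\kappa\colon H_\ell\to P_n$ which equals $\alpha^n\iota$ on letters.
\end{lemma}

\begin{proof}
For $\ell=1$ take $\iota$. Suppose that $\kappa\colon H_{\ell-2}\to P_n$ is given. We omit the applications of $\alpha$ needed to bring elements to the same level. Put $X=\{x_1,\dots,x_\ell\}$ and $\omega=x_1x_2^{-1}\cdots x_\ell$. For $i<\ell$, let $e_i\colon X\to X$ send $x_{i+1}$ to $x_i$ and fix the other letters, and put $c_i=\kappa(e_i\omega)$. Choose $u_0\in P_n(X)$ and define
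$$u_i=\rho(u_{i-1},e_iu_{i-1},c_i).$$
We claim that $e_ju_i=c_j$ for $j\leqslant i$. For $j=i$ this follows from $e_i^2=e_i$. For $j<i$ we have $e_je_i=e_je_ie_j$, so by induction
$$e_je_iu_{i-1}=e_je_ic_j=\kappa(e_je_i\omega)=e_jc_i,$$
and~\eqref{approx} applies again.

Now put $\kappa(f\omega)=fu_{\ell-1}$ for every map $f$ with domain $X$. A reduced word of length $\ell$ determines $f$. If $f\omega$ is not reduced, then $f=fe_i$ for some $i$, and $fu_{\ell-1}=fc_i$ is the old value. So $\kappa$ is well defined and natural on $H_\ell$.
\end{proof}

Write $\varphi(\mathbf x)$ as $\exists\mathbf y$ followed by a conjunction of equations. Let $X_\varphi\colon\II\to\Set$ be the diagram generated by $\mathbf x,\mathbf y$ subject to these equations. Its values are finite because $\II$ is finite. A tuple in a diagram of sets $K$ satisfies $\varphi$ exactly when it is the image of $\mathbf x$ under a natural map $X_\varphi\to K$.

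\begin{proposition}\label{freeheap}
If $\psi(\mathbf x)$ is true in $H\circ X_\varphi$, then $\varphi\vdash\psi$ is valid in every regular Mal'tsev category.
\end{proposition}

\begin{proof}
Let $K\colon\II\to\CC$ be a diagram. After passing to a full subcategory closed under finite limits and images, we may assume that $\CC$ is small. Let $U$ be one of the functors of Theorem~\ref{jacqmin}, let $s_0$ be a sort, and put $s_{n+1}=s_n^+$. Let $\mathbf k\in U_{s_0}[\varphi]$, and choose $X_\varphi\to U_{s_0}K$ sending $\mathbf x$ to $\mathbf k$.

Let $P_n(X)$ consist of the terms of sort $s_n$ in the operations $\alpha,\rho$ and the variables $X$ of sort $s_0$, modulo~\eqref{approx}. The formula $\psi(\mathbf x)$ is true in some $H_\ell\circ X_\varphi$. Lemma~\ref{catalan} and evaluation of terms give natural maps
$$H_\ell\circ X_\varphi\longrightarrow P_n\circ X_\varphi\longrightarrow U_{s_n}K.$$
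These preserve regular formulas, so $\alpha^n\mathbf k\in U_{s_n}[\psi]$. Since $U[\psi]$ is a submodel, applying $\pi$ repeatedly gives $\mathbf k\in U_{s_0}[\psi]$. Thus every $U$ inverts $[\varphi\wedge\psi]\to[\varphi]$, and this morphism is invertible.
\end{proof}

\section{Flat functors on finite sets}\label{sec:flat}

Fix a field $\kk$. A \emph{left module} over a category is a covariant functor to $\kk$-vector spaces, and a \emph{right module} is a contravariant one. We write $\kk P$ for the linearisation of a set-valued functor $P$. The groups $\Tor_i(M,E)$ are the derived functors of the tensor product over the category. An undecorated $\otimes$ is the objectwise tensor product over $\kk$.

\subsection{Polynomial modules over partitioned sets}

Let $\Part$ be the category of finite sets $X$ equipped with a partition $J$. A morphism $(X,J)\to(X',J')$ is a map $f$ with $f^{-1}J'=J$. We often omit $J$ and write $\bar X$ for the set of blocks. Morphisms are then the maps which induce an injection $\bar X\to\bar X'$.

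A right $\Part$-module $L$ has an underlying right $\Fin$-module
$$|L|(X)=\bigoplus_J L(X,J).$$
The functor $|{-}|$ is exact, preserves sums, and sends the module represented by $(X,J)$ to the one represented by $X$. Hence, for a left $\Fin$-module $E$,
\begin{equation}\label{shapiro}
\Tor_i^{\Fin}(|L|,E)\cong\Tor_i^{\Part}(L,E).
\end{equation}

Since $\kk\Hom(X,X_0)=(\kk X_0)^{\otimes X}$, a pure tensor $\xi=\bigotimes_{x\in X}\xi_x$ with $\xi_x\in\kk X_0$ induces a map $\xi^*\colon M(X_0)\to M(X)$ for every right $\Fin$-module $M$. A vector of $\kk X_0$ is \emph{$J$-null} if its coefficients sum to zero on each block of $J$.

\begin{definition}
A right $\Part$-module $L$ is \emph{polynomial}, of width at most $k$ and degree at most $d$, if its values are finite-dimensional, it vanishes on objects with more than $k$ blocks, and $\xi^*$ kills $L(X_0,J)$ whenever more than $d$ factors of $\xi$ are $J$-null.
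\end{definition}

Subquotients of polynomial modules are polynomial. Moreover, polynomial modules have finite length. Indeed, choose a point in each block of $X$, and let $b_x$ be the chosen point in the block of $x$. Expanding $1_X=\bigotimes_x(b_x+(x-b_x))$ shows that $L(X)$ is spanned by pullbacks from sets of size at most $k+d$. So every non-zero subquotient is non-zero on such a set, and this bounds the length.

Here are the examples we need. The module $U_Y(X)=\kk\Hom(X,Y)$, graded by the kernels of maps, is polynomial of degree $0$. Let $C_r(X)$ have as basis the injective $r$-tuples $v$ in $X$, with $f^*v=\sum_{fv'=v}v'$. The coefficient of $v'$ in $f^*v$ depends on only $r$ values of $f$. Hence, if $L$ is polynomial, so is $L\otimes C_r$, with the same bound on the width. For $\mathbf y\in Y^r$, let $C_{Y,\mathbf y}$ be the direct summand of $U_Y\otimes C_r$ spanned by the $a\otimes v$ with $av=\mathbf y$.

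\subsection{A criterion for flatness}

We begin with a form of the Artin--Rees lemma. A similar use of flat ideals is made in~\cite{CQ}.

\begin{lemma}\label{AR}
Let $I_1,\dots,I_m$ be two-sided ideals in a free associative $\kk$-algebra. For each $c$ there is a $c'$ such that $\bigcap_iI_i^{c'}$ lies in the sum of the products of these ideals in which every $I_i$ occurs at least $c$ times.
\end{lemma}

\begin{proof}
This is clear for $m\leqslant1$. By induction, choose $c''$ which works for every subfamily of size $m-1$. Put $I=(\sum_iI_i)^{mc}$, so that $I\subseteq\sum_jI_j^c$. Left ideals of a free algebra are free~\cite{cohn}, so $I$ is flat, and multiplication by $I$ on the right commutes with finite intersections of ideals. Therefore
$$\bigcap_iI_i^{c''+mc}\subseteq\bigcap_i\bigl(I_i^{c''}I\bigr)=\Bigl(\bigcap_iI_i^{c''}\Bigr)I\subseteq\sum_j\Bigl(\bigcap_{i\neq j}I_i^{c''}\Bigr)I_j^c.\qedhere$$
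\end{proof}

Let $\cS_k$ be the Serre class of right $\Fin$-modules generated by the $|L|$ with $L$ polynomial of width at most $k$. It is stable under ${-}\otimes C_r$. Pulling back a partition cannot increase its number of blocks. So a simple polynomial module is supported on objects having one fixed number of blocks.

\begin{lemma}\label{simple}
Let $L$ be a simple polynomial module supported on objects with $k$ blocks.
\begin{enumerate}
\item $L$ is a quotient of some $C_{Y,\mathbf y}$.
\item If $k\geqslant1$ and $M$ is a non-zero $\Fin$-submodule of $|L|$, then $|L|/M\in\cS_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ have degree at most $d$, and let $M\subseteq|L|$ be non-zero. Choose $m=\sum_Jm_J\in M(X_0)$ with a non-zero component $m_0=m_{J_0}$, and put $Y=X_0/J_0$.

(1) Let $r$ be the largest number of $J_0$-null factors in a pure tensor $\xi$ with $\xi^*m_0\neq0$. By multilinearity we may assume that these factors are $\delta_j=x_j-x_j'$ for $1\leqslant j\leqslant r$, where $x_j,x_j'$ lie in a block $y_j$, and that the other factors are points. Define
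$$\theta\colon U_Y\otimes C_r\longrightarrow L$$
as follows. If $av\neq\mathbf y$, put $\theta(a\otimes v)=0$. Otherwise put $\theta(a\otimes v)=\xi^*m_0$, where $\xi_{v_j}=\delta_j$ and every other $\xi_x$ is a point of the block $a(x)$. The choice of these points is irrelevant, by maximality of $r$.

Pulling $\xi$ back along a map $f$ replaces $\delta_j$ by $x_j^{\otimes t}-x_j'^{\otimes t}$, where $t=|f^{-1}(v_j)|$. This telescopes into $t$ tensors, each with one factor $\delta_j$ and its other factors in the block $y_j$. Hence $\theta$ is a morphism of $\Part$-modules. It is non-zero, so it is onto, and it factors through $C_{Y,\mathbf y}$.

(2) Put $c=r+(d+1)|X_0|^2$. Let $\zeta\in U_Y(X)$ be a pure tensor which has, for each pair $\{y,y'\}\subseteq Y$, at least $c$ factors $\pm(y-y')$. Then $\theta(\zeta\otimes v)$ is a scalar multiple of $\xi^*m_0$, where $\xi_{v_j}=\delta_j$ and the other $\xi_x\in\kk X_0$ are arbitrary lifts of the $\zeta_x$. Choose the lifts so that $\pm(x-x')$ occurs more than $d$ times for every pair $x,x'$ separated by $J_0$. Any partition $J\neq J_0$ with $k$ blocks identifies such a pair, so $\xi^*m_J=0$. Thus $\xi^*m_0=\xi^*m$, and $\theta(\zeta\otimes v)\in M$.

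For a pair $e=\{y,y'\}$, let $I_e$ be the ideal generated by $y-y'$ in the tensor algebra of $\kk Y$. Its power $I_e^{c'}$ defines a submodule of $U_Y$, spanned by the tensors with at least $c'$ factors $y-y'$; stability under pullback follows by telescoping again. By Lemma~\ref{AR} and the preceding paragraph, for large $c'$ the module $|L|/M$ is a quotient of
$$\Bigl(U_Y\big/\bigcap_eI_e^{c'}\Bigr)\otimes C_r\ \subseteq\ \bigoplus_e\bigl(U_Y/I_e^{c'}\bigr)\otimes C_r.$$
Now grade $U_Y/I_e^{c'}$ by the kernels of the composites $X\to Y\to Y/(y=y')$. A map $a\colon X\to Y$ in the component $J$ sends $J$-null vectors to multiples of $y-y'$. So this module is polynomial, of degree less than $c'$ and width at most $k-1$.
\end{proof}

\begin{proposition}\label{criterion}
A left $\Fin$-module $E$ is flat if $\Tor_i^{\Part}(L,E)=0$ for all $i>0$ and all polynomial $L$.
\end{proposition}

\begin{proof}
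We show by induction on $k$ that $\Tor_i(M,E)=0$ for $i>0$ and $M\in\cS_k$. The modules in $\cS_0$ are sums of copies of $U_\varnothing$, hence projective. For $k\geqslant1$ it suffices to treat $M/M'$, where $M'\subseteq M\subseteq|L|$ and $L$ is as in Lemma~\ref{simple}. If $M'\neq0$, then $M/M'\in\cS_{k-1}$. If $M'=0\neq M$, then $|L|/M\in\cS_{k-1}$, and we conclude by~\eqref{shapiro} and the exact sequence
$$\Tor_{i+1}(|L|/M,E)\longrightarrow\Tor_i(M,E)\longrightarrow\Tor_i(|L|,E).$$
Finally, every finitely generated right module is a quotient of a finite sum of modules $U_Y$, so it belongs to some $\cS_k$.
\end{proof}

\subsection{A connectivity test}

A \emph{test space} is a finite disjoint union of finite wedges of the simplicial circle $\Delta^1/\partial\Delta^1$. Partitioned by its components, it is a simplicial object of $\Part$. Evaluating functors on spheres in order to compute $\Tor$ is a method of Pirashvili~\cite{pirashvili}.

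\begin{lemma}\label{test}
For each polynomial $L$ and each $i\geqslant0$ there is a $q$ with the following property. If $E$ is a left $\Part$-module with $\pi_jE(T)=0$ for all $j\leqslant q$ and all test spaces $T$, then $\Tor_j(L,E)=0$ for all $j\leqslant i$.
\end{lemma}

\begin{proof}
Assume the result for all smaller values of $i$, and first let $L=C_{Y,\mathbf y}$ with $\mathbf y\in Y^r$. Let $T$ have vertex set $Y$ and $r$ circles, the $j$-th attached at $y_j$. The complex $X\mapsto\kk\Hom(X,T)$ consists of projective right $\Part$-modules, and its tensor product with $E$ over $\Part$ is $E(T)$. Let $P$ be its direct summand cut out by the idempotent $\prod_j(1-e_j)$, where $e_j$ collapses the $j$-th circle.

By the K\"unneth formula, the $t$-th homology of $T^X$ has a basis indexed by the ways of assigning circles to $t$ points of $X$ and vertices to the others. The homology $\mathcal H_t$ of $P$ is spanned by the assignments which use every circle. Hence $\mathcal H_t=0$ for $t<r$. Also $\mathcal H_r\cong L$, because the diagonal circle in a torus is homologous to the sum of the coordinate circles. Each $\mathcal H_t$ is polynomial: a matrix coefficient of a pullback map depends only on the values of the map at $t$ points and on the blocks of its other values.

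Consider the spectral sequence $\Tor_s(\mathcal H_t,E)$, whose abutment is a direct summand of $\pi_{s+t}E(T)$. The term $\Tor_i(\mathcal H_r,E)$ receives no differential. The differentials leaving it end in subquotients of finitely many groups $\Tor_s(\mathcal H_t,E)$ with $s<i$. For $q$ large, independently of $E$, these groups and $\pi_{i+r}E(T)$ vanish. So $\Tor_i(L,E)=0$.

A simple $L$ is a quotient of some $C_{Y,\mathbf y}$ with polynomial kernel, so its case follows from the long exact sequence and the induction hypothesis. The general case follows since $L$ has finite length.
\end{proof}

\section{Free prosolvable groups}\label{sec:prosolvable}

A hat denotes completion with respect to finite solvable quotients; see~\cite{RZ} for background. The lower central series is written $\gamma_c$, and it is taken closed in profinite groups.

For a finite solvable group $Q$, let $V(X)$ be the intersection of the kernels of all continuous homomorphisms $\hF(X)\to Q$. We call such a functor $V$ a \emph{level}. The subgroups $V(X)$ are open and normal, form a basis at $1$, and are preserved by all continuous homomorphisms between the groups $\hF(X)$. For $S\subseteq X$ we regard $\hF(S)$ as a retract of $\hF(X)$, by killing the other letters.

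\subsection{Supports and base points}

The retractions show that $\hF(S)\cap\hF(S')=\hF(S\cap S')$. So for each $g\in\hF(Y)$ there is a least set $\supp(g)$ with $g\in\hF(\supp(g))$.

\begin{lemma}\label{rigid}
A permutation of $Y$ which fixes $g\in\hF(Y)$ fixes $\supp(g)$ pointwise.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\supp(g)=Y$ and that the permutation $\sigma$ has prime order $p$. We argue as in Smith theory. Let $V$ be a level and $Q=\hF(Y)/V(Y)$. A word traces a path from $1$ in the Cayley graph of $Q$, and so gives a chain in $\mathbb F_p[Q\times Y]$. This is a component of a homomorphism to the finite solvable group $\mathbb F_p[Q\times Y]\rtimes Q$, so it extends to $\hF(Y)$.

The chain of $g$ is $\sigma$-invariant and has boundary $g-1$. Its restriction to the $\sigma$-fixed edges has the same boundary, because a free orbit of edges contributes a multiple of $p$ at each fixed vertex. Hence $1$ and $g$ are joined in $Q$ by edges labelled in $Y^\sigma$. As $V$ is arbitrary, $g\in\hF(Y^\sigma)$, a contradiction.
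\end{proof}

\begin{lemma}\label{transversal}
For each $n$ and each level $V$ there are locally constant maps $\tau\colon\hF(Y)\to F(Y)$, for $|Y|\leqslant n$, which commute with injections and satisfy $\tau(g)\equiv g$ modulo $V(Y)$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. The map is already prescribed on the closed set $\partial=\bigcup_{S\subsetneq Y}\hF(S)$. Extend it to a locally constant map on $\hF(Y)$. The elements $g$ such that $\tau(g)\equiv g$ and $\tau(\sigma g)=\sigma\tau(g)$ for all permutations $\sigma$ form an invariant clopen set containing $\partial$. The symmetric group acts freely on its complement by Lemma~\ref{rigid}, so the complement has a clopen fundamental domain. On this domain, redefine $\tau(g)$ to be a fixed representative in $F(Y)$ of $gV(Y)$, and extend equivariantly.
\end{proof}

Let $G$ be a prosolvable group and $\lambda\colon\hF(X)\times X\to G$ a continuous map. There is a unique continuous map $w\mapsto\int_w\lambda$ from $\hF(X)$ to $G$ such that
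$$\textstyle\int_1\lambda=1\qquad\text{and}\qquad\int_{wx}\lambda=\bigl(\int_w\lambda\bigr)\,\lambda(w,x).$$
Uniqueness holds since $F(X)$ is dense. For existence we may assume that $G$ is finite and that $\lambda$ factors through $Q\times X$ for a finite quotient $Q$ of $\hF(X)$. Send $x$ to $(\lambda(-,x),x)$ in the wreath product $G^Q\rtimes Q$, where $Q$ acts by right translation of the argument, and evaluate the first component at $1$. By uniqueness, $\int$ is compatible with maps of $X$ and with continuous homomorphisms of $G$.

Now let $X$ be a partitioned set, and write $w\mapsto\bar w$ for the map $\hF(X)\to\hF(\bar X)$. Fix a level $W$ and a block $B$. Let $\chi_B\colon\hF(\bar X)\to\{0,1\}$ vanish exactly on the open subgroup $\hF(\bar X\setminus\{B\})\,W(\bar X)$. Put
$$\textstyle\beta_B(w)=\int_w\lambda_B,\qquad\text{where}\quad\lambda_B(w,x)=x^{\chi_B(\bar w\bar x)-\chi_B(\bar w)}.$$
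The exponent is zero for $x\notin B$. Hence
\begin{equation}\label{beta}
\beta_B(w)\in\hF(B),\quad\text{and its exponent sum is }\chi_B(\bar w).
\end{equation}
The retractions show that $\chi$ is compatible with injections of sets of blocks. So $f\beta_B(w)=\beta_{B'}(fw)$ for each morphism $f$ of $\Part$ sending $B$ into $B'$.

An element $\beta\in\hF(B)$ of exponent sum $1$ serves as a substitute for a base point of $B$. The \emph{$\beta$-average} of a family $(g_b)_{b\in B}$ in a prosolvable group is the image of $\beta$ under the homomorphism $b\mapsto g_b$. Averages commute with continuous homomorphisms, and the average of a constant family is its value.

\subsection{Approximating the kernel of a partition}

For a partitioned set $X$, let $N(X)$ be the kernel of $\hF(X)\to\hF(\bar X)$. Let $b\colon\bar X\to X$ be a section. Then $N(X)$ is the free prosolvable group on the profinite space $\hF(\bar X)\times(X\setminus b\bar X)$, with basis
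\begin{equation}\label{basis}
\langle g,x\rangle_b=b(g)\,x\,b(\bar x)^{-1}\,b(g)^{-1}.
\end{equation}
Indeed, these elements generate $N(X)$ topologically. Let $\lambda$ be a continuous map from this space to a finite solvable group $G$, factoring through a finite quotient $Q$ of $\hF(\bar X)$. Map $\hF(X)$ to $G^Q\rtimes Q$ by $b(y)\mapsto(1,y)$ and $xb(\bar x)^{-1}\mapsto(\lambda(-,x),1)$. Evaluation at $1$ gives the required homomorphism $N(X)\to G$.

This basis is infinite and depends on $b$. We shall approximate $N$ by functors with finite natural bases. For $m\geqslant1$, let $Z_m$ be the partitioned set with one block of size two and $m-1$ blocks of size one. Let $G_m(X)$ be the free group on the morphisms $Z_m\to X$, with the non-injective ones set equal to $1$. Call a functor from $\Part$ to groups \emph{$n$-elementary} if it is a finite free product of functors $G_m$ with $m\leqslant n$, repetitions being allowed.

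The next proof is a natural version of Reidemeister--Schreier rewriting.

\begin{proposition}\label{rewriting}
For each $n$ and each level $V$, there are an $n$-elementary functor $G$, a natural homomorphism $\eta\colon G\to N$, and continuous maps $\Phi\colon N(X)\to\widehat G(X)$, defined and natural on the objects with at most $n$ blocks, such that
$$\hat\eta\,\Phi(w)\equiv w\pmod{V(X)}.$$
\end{proposition}

\begin{proof}
Take $\tau$ from Lemma~\ref{transversal}, and let $\ell$ bound the lengths of its values. Let $G(X)$ have a generator $(t,x,b)$ for each word $t\in F(\bar X)$ of length at most $\ell$, each $x\in X$ such that $\supp(t)\cup\{\bar x\}$ has at most $n$ elements, and each section $b$ over that set. Set the generator equal to $1$ when $x=b(\bar x)$. Up to renaming of letters there are finitely many pairs $(t,\bar x)$, and no non-trivial permutation of its letters fixes such a pair. Each class with $m$ letters therefore contributes a free factor $G_m$. So $G$ is $n$-elementary. Put $\eta(t,x,b)=\langle t,x\rangle_b$.

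From now on $X$ has at most $n$ blocks. For $S\subseteq\bar X$, let $X_S$ be the union of the blocks in $S$. By~\eqref{basis}, a section $b$ over $S$ gives a continuous homomorphism
$$\theta_b\colon N(X_S)\to\widehat G(X),\qquad\langle g,x\rangle_b\mapsto(\tau(g),x,b),$$
where $b$ is restricted as needed. It is natural in $(X,S,b)$, and $\hat\eta\theta_b$ is congruent to the inclusion modulo $V(X)$. It remains to remove the choice of $b$.

For $y\in Y$, the set of $g\in\hF(Y)$ with $y\in\supp\tau(g)$ is compact and disjoint from $\hF(Y\setminus\{y\})$. So we can choose the level $W$ such that $\chi_y=1$ on this set whenever $|Y|\leqslant n$. For $w\in\hF(X)$, put $S(w)=\supp\tau(\bar w)$. By~\eqref{beta}, $\beta_B(w)$ has exponent sum $1$ for each $B\in S(w)$. Let $\sigma(w)\in\hF(X)$ be obtained from $\tau(\bar w)$ by substituting $\beta_B(w)$ for each letter $B$. It lifts $\tau(\bar w)$, and it equals $1$ for $w\in N(X)$.

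Given $(w,x)\in\hF(X)\times X$, put
$$S=S(w)\cup\{\bar x\}\cup S(wx).$$
Order $S$ by first appearance in the sequence of reduced words $\tau(\bar w),\bar x,\tau(\bar w\bar x)$. For $B\in S$, let $\beta'_B$ be $\beta_B(w)$, $x$ or $\beta_B(wx)$, according to the first of the three sets which contains $B$. Consider
$$e(w,x)=\sigma(w)\,x\,\sigma(wx)^{-1}\in\hF(X_S).$$
Its image $\tau(\bar w)\bar x\tau(\bar w\bar x)^{-1}$ lies in $V(S)$. Substituting the $\beta'_B$ in this image gives an element $e'\in V(X_S)$ with $e(w,x)e'^{-1}\in N(X_S)$. Define $\lambda(w,x)\in\widehat G(X)$ by averaging the family
$$\theta_b\bigl(e(w,x)e'^{-1}\bigr),\qquad b\in\prod_{B\in S}B,$$
one coordinate at a time, in the order of $S$, by means of the $\beta'_B$.

The ordered set $S$ and the case distinction are locally constant in $w$, so $\lambda$ is continuous. Every ingredient commutes with morphisms of $\Part$, since these are injective on blocks. Hence $\Phi(w)=\int_w\lambda$ is continuous and natural. Modulo $V(X)$, each member of the averaged family is sent by $\hat\eta$ to $e(w,x)$, so $\hat\eta\lambda\equiv e$. For $w\in N(X)$ we obtain, by telescoping,
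$$\textstyle\hat\eta\,\Phi(w)\equiv\int_we=w\,\sigma(w)^{-1}=w.\qedhere$$
\end{proof}

\begin{lemma}\label{projective}
Let $G$ be elementary, let $h\colon\Part\to\Set$ be representable, and let $t\geqslant1$. Then $\kk[G^t\times h]$ is a projective left $\Part$-module.
\end{lemma}

\begin{proof}
The product of the functors represented by $X_1$ and $X_2$ is the sum of those represented by the partitions of $X_1\sqcup X_2$ extending the given ones. So projective modules are closed under $\otimes$, and it suffices to treat $\kk G$.

Let $R$ be the functor to pointed sets formed by the generators of $G$ together with $1$. Then $\kk R$ is the sum of the constant module, which is represented by $\varnothing$, and of cokernels of maps $\kk\Part(\bar Z_m,-)\to\kk\Part(Z_m,-)$. These maps split, so $\kk R$ is projective.

As a set-valued functor, $G\cong H\circ R$. The filtration of $\kk H(Z)$ by length has quotients $\kk[Z^\ell]/(\text{tuples with two equal adjacent entries})$. These are normalised chain groups of the simplicial set $Z^{\bullet+1}$, hence natural direct summands of $\kk[Z^\ell]$. So $\kk G$ has an exhaustive increasing filtration with projective quotients.
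\end{proof}

\subsection{Flatness}

We use three classical results.
\begin{enumerate}
\item[(A)] For every $q$ there is a $c$ such that $\gamma_cG$ is $q$-connected for every connected free simplicial group $G$ (Curtis~\cite{curtis}).
\item[(B)] Let $Z$ be a simply connected space with finitely generated homotopy groups. Let $Z\to(Z_a)$ be a map to a cofiltered system of simply connected spaces with finite homotopy groups. If $\varinjlim H^*(Z_a;A)\to H^*(Z;A)$ is bijective for all finite abelian $A$, then $\varprojlim\pi_jZ_a$ is the profinite completion of $\pi_jZ$ (Artin and Mazur~\cite[Theorems~4.3 and~6.7]{AM}).
\item[(C)] Profinite completion is exact on finitely generated nilpotent groups, and preserves their inclusions~\cite{RZ}.
\end{enumerate}

\begin{lemma}\label{curtis}
For every $q$ there is a $c$ such that $\gamma_c\cG(T)$ is $q$-connected whenever $T$ is a test space and $\cG$ is either $N$ or a finite direct power of an elementary functor.
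\end{lemma}

\begin{proof}
Let $G$ be elementary. Each component of $T$ has one vertex, so $G(T)$ is a free simplicial group which is trivial in degree $0$. Thus (A) gives the result for $G$ and its powers.

For $N$, use~\eqref{basis} with the section given by the vertices of $T$. It expresses $N(T)$ as the limit of a surjective inverse system of simplicial groups $\widehat G$, where $G$ is the reduced free group on a finite wedge of circles. Such limits commute with $\gamma_c$ and, by compactness, with homotopy groups. So it suffices to treat $\widehat G$; compare~\cite{quillen}.

This group is the limit of the degreewise finite solvable quotients $Q$ of $G$. A free group of finite rank and its prosolvable completion have the same cohomology with finite trivial coefficients, since both have cohomological dimension at most one. The spectral sequence of a simplicial group therefore shows that the classifying spaces $\overline WG\to(\overline WQ)$ satisfy the hypotheses of (B). Hence $\pi_j\widehat G$ is the completion of $\pi_jG$. By (C), $\pi_j(\widehat G/\gamma_c)$ is the completion of $\pi_j(G/\gamma_c)$. By (A) we may choose $c$, independently of $G$, so that $\pi_jG\to\pi_j(G/\gamma_c)$ is bijective for $j\leqslant q+1$. The same then holds after completion, and $\gamma_c\widehat G$ is $q$-connected.
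\end{proof}

A set-valued functor $D$ is \emph{finitely presented} if it is a finite colimit of representable functors. Then $\Hom(D,P)$ is a finite limit of values of $P$. Every set-valued functor is a filtered colimit of finitely presented ones.

\begin{proposition}\label{local}
If $L$ is polynomial, $h$ is representable and $i>0$, then $\Tor_i^{\Part}(L,\kk[N\times h])=0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{test} to the kernel of $\kk[\cG\times h]\to\kk[\cG/\gamma_c\times h]$. By Lemma~\ref{curtis}, we can fix a single $c$ such that
\begin{equation}\label{truncate}
\Tor_i(L,\kk[\cG\times h])\cong\Tor_i(L,\kk[\cG/\gamma_c\times h])
\end{equation}
for all the functors $\cG$ of that lemma.

Any class in $\Tor_i(L,\kk[N\times h])$ is the image of some $z\in\Tor_i(L,\kk D)$ under a map $(u,u_0)\colon D\to N\times h$ with $D$ finitely presented. Let $n$ bound the numbers of blocks in a presentation of $D$. Let $G_0$ be the free product of $c$ copies of each of $G_1,\dots,G_n$. The group $\Hom(D,G_0/\gamma_c)$ is a subgroup of a finitely generated nilpotent group, so it has finitely many generators $u_1,\dots,u_t$. Let $\Lambda$ be the closed subgroup of $\Hom(D,N/\gamma_c)$ generated by their images under all natural homomorphisms $G_0\to N$.

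We first show that $u$, taken modulo $\gamma_c$, lies in $\Lambda$. Let $G$ be $n$-elementary and $\eta\colon G\to N$ a natural homomorphism. For a set $I$ of free factors of $G$, let $r_I$ be the retraction onto their free product. The group $\gamma_jG/\gamma_{j+1}G$ is generated by commutators involving at most $j$ factors. By inclusion and exclusion, its identity map is therefore an integer combination $\sum n_Ir_I$ with $|I|\leqslant j$. If $v\in\Hom(D,G/\gamma_c)$ has values in $\gamma_j$, then $v\prod_I(r_Iv)^{-n_I}$ has values in $\gamma_{j+1}$. Hence $\Hom(D,G/\gamma_c)$ is generated by maps into free products of fewer than $c$ factors. These free products are retracts of $G_0$, so $\eta$ maps $\Hom(D,G/\gamma_c)$ into $\Lambda$.

Moreover, $\Hom(D,G/\gamma_c)$ is dense in $\Hom(D,\widehat G/\gamma_c)$. Indeed, it is an equaliser of homomorphisms between finitely generated nilpotent groups, that is, the inverse image of a diagonal subgroup. The diagonal is subnormal, so this inverse image is obtained by successive kernels, and (C) applies. Thus $\hat\eta$ maps $\Hom(D,\widehat G/\gamma_c)$ into $\Lambda$. In particular $\Lambda$ contains the maps $\hat\eta\Phi u$ given by Proposition~\ref{rewriting}. These converge to $u$ as $V$ shrinks, so $u\in\Lambda$.

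By~\eqref{truncate} and Lemma~\ref{projective}, the map
$$(u_1,\dots,u_t,u_0)\colon D\longrightarrow G_0^t/\gamma_c\times h$$
kills $z$. It therefore factors through a map $D\to D'$ which kills $z$, with $D'$ finitely presented. The image of $\Hom(D',N/\gamma_c)$ in $\Hom(D,N/\gamma_c)$ is a closed subgroup, and it contains the generators of $\Lambda$. So it contains $u$. Hence $(u,u_0)\colon D\to N/\gamma_c\times h$ factors through $D'$ and kills $z$. We conclude by~\eqref{truncate} for $\cG=N$.
\end{proof}

\begin{theorem}\label{flat}
The functor $X\mapsto\ZZ\hF(X)$, the free abelian group on the underlying set of $\hF(X)$, is a flat module over $\Fin$.
\end{theorem}

\begin{proof}
We first work over $\kk$. Choose a representative of each renaming class of pairs $(S,s)$ with $s\in\hF(S)$ and $\supp(s)=S$. Let $X$ be a partitioned set and $w\in\hF(X)$. By Lemma~\ref{rigid}, $\bar w=\iota s$ for a unique representative $(S,s)$ and a unique injection $\iota\colon S\to\bar X$. So $\hF$, as a functor on $\Part$, is a disjoint union of subfunctors $P_s$.

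Let $h$ be represented by $S$ with its partition into points, and consider
$$N\times h\longrightarrow P_s,\qquad(u,b)\longmapsto u\,b(s).$$
We construct a section after linearisation. Choose the level $W$ so that $\chi_y(s)=1$ for all $y\in S$. Choose an additive map $\widehat\ZZ\to\kk$ sending $1$ to $1$. Let $\omega_x(w)\in\kk$ be the image of the exponent sum of the letter $x$ in $\beta_{\bar x}(w)$. These weights add up along the fibres of morphisms, and by~\eqref{beta} they sum to $1$ on each block in $\iota S$. Hence
$$w\longmapsto\sum_{b\text{ lifting }\iota}\ \Bigl(\prod_{y\in S}\omega_{b(y)}(w)\Bigr)\,\bigl(w\,b(s)^{-1},\,b\bigr)$$
is a natural section $\kk P_s\to\kk[N\times h]$. By Propositions~\ref{local} and~\ref{criterion}, $\kk\hF$ is flat over $\Fin$.

The values of $\ZZ\hF$ are free abelian groups. It follows that $\Tor_i(M,\ZZ\hF)=0$ for $i>0$ whenever $M$ takes values in vector spaces over a prime field. Extensions and filtered colimits give the same for torsion modules. A torsion-free $M$ embeds in $M\otimes\mathbb Q$ with torsion quotient, so the vanishing holds for torsion-free modules as well, and hence for all modules.
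\end{proof}

\section{The embedding theorem}\label{sec:embedding}

\subsection{Approximation by words}

\begin{theorem}\label{approximation}
For every finite diagram $(X_j)$ of finite sets, $\lim F(X_j)$ is dense in $\lim\hF(X_j)$. Equivalently, $\Hom(D,F)$ is dense in $\Hom(D,\hF)$ for every finitely presented $D\colon\Fin\to\Set$.
\end{theorem}

\begin{proof}
Fix a level $V$. Let $A_k(X)$ consist of the elements of $F(X)\cap V(X)$ killed by every map from $X$ to a set of size at most $k$. Thus $F/A_0=\hF/V$, and $A_k(X)=1$ for $|X|\leqslant k$. Call a normal subfunctor $A\subseteq A_0$ of $F$ \emph{good} if, for every finitely presented $D$ and every $u\colon D\to\hF$, some map $D\to F/A$ agrees with $u$ modulo $V$. Clearly $A_0$ is good. It suffices to show that every $A_k$ is good, since we may then take $k$ to bound the sizes of the sets in a presentation of $D$.

\emph{Step 1: if $A$ is good, so is $[A,A]$.} Let $u\colon D\to\hF$ be given. A map from a finitely presented module to a flat one factors through a finitely generated projective module~\cite{OR}. By Theorem~\ref{flat}, this applies to $\ZZ D\to\ZZ\hF$. Writing $\hF$ as a filtered colimit, we can therefore factor $u$ as $D\to D'\to\hF$, with $D'$ finitely presented, in such a way that $\ZZ D\to\ZZ D'$ factors through a projective module.

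Choose $D'\to F/A$ as in the definition of goodness, and let $P\to D'$ be the pullback of $F/[A,A]\to F/A$. Its fibres are torsors under $M=A/[A,A]$. Put
$$E=(M\oplus\ZZ P)\big/\bigl\langle\,[mp]-[p]-m : m\in M,\ p\in P\,\bigr\rangle.$$
This is an extension of $\ZZ D'$ by $M$, and $P$ is the inverse image in $E$ of the basis $D'$. The map $\ZZ D\to\ZZ D'$ lifts to $E$. So $D\to D'$ lifts to $P$, as required.

By iteration, $\gamma_mA$ is good for every $m$, since it contains a term of the derived series of $A$.

\emph{Step 2: if $A=A_{k-1}$ is good, so is $A_k$.} Let $u\colon D\to\hF$, with $D$ presented on sets of size at most $n$, where $n\geqslant k$. On these sets, $u(D)\cup\{1\}$ is a subfunctor of $\hF$ with finite values. Its left Kan extension is finitely presented, and $u$ factors through it. We may thus assume that $1\in D(X)\subseteq\hF(X)$ for $|X|\leqslant n$, and work only on such sets. Let $m$ be the number of partitions of an $n$-element set. By Step~1, choose $v\colon D\to F/\gamma_mA$ agreeing with the inclusion modulo $V$.

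We lift $v$ to a natural map $v'\colon D\to F$ on sets of size at most $k$. On smaller sets $A$ is trivial, and we take $v'=v$. Let $|Y|=k$ and $s\in D(Y)$. If $S=\supp(s)\neq Y$, then $s\in D(S)$, and $v'(s)$ is already determined. The remaining elements are permuted freely by the symmetric group, by Lemma~\ref{rigid}, so we can lift their values equivariantly. Then $v'$ commutes with bijections, with injections from smaller sets, and with maps to smaller sets. It is therefore natural.

Now let $s\in D(X)$ with $|X|\leqslant n$, and choose $w\in F(X)$ lifting $v(s)$. For a partition $J$ of $X$ with at most $k$ blocks, write $q_J$ for the quotient map. The element
$$e_J=v'(q_Js)\,(q_Jw)^{-1}$$
belongs to $\gamma_mA(X/J)$, and is trivial unless $J$ has exactly $k$ blocks. Fix such a $J$. Consider $A_0(X)$ together with the kernels of $F(X)\to F(X/J')$, for the partitions $J'\neq J$ with at most $k$ blocks. These are at most $m$ normal subgroups. The image of each in $F(X/J)$ contains $A(X/J)$. For $A_0(X)$ this holds because $q_J$ splits. For $J'$, the image is the kernel of $F(X/J)\to F(X/(J\vee J'))$, and $J\vee J'$ has fewer than $k$ blocks. The intersection of these subgroups contains their iterated commutator, so its image contains $\gamma_mA(X/J)$. Lift $e_J$ to an element $\tilde e_J$ of this intersection.

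The element $w'=(\prod_J\tilde e_J)\,w$ is congruent to $s$ modulo $V(X)$, and satisfies $fw'=v'(fs)$ for every $f\colon X\to Y$ with $|Y|\leqslant k$. These conditions determine $w'$ modulo $A_k(X)$ and are preserved by maps of $X$. So $s\mapsto w'$ is the required natural map $D\to F/A_k$.
\end{proof}

\begin{corollary}\label{heapsolution}
If $\lim\hF(X_j)$ has an element whose components all have exponent sum $1$, then $\lim H(X_j)$ is non-empty.
\end{corollary}

\begin{proof}
We may assume that the diagram is connected. The common exponent sum is then a continuous homomorphism $\lim\hF(X_j)\to\widehat\ZZ$. By Theorem~\ref{approximation}, the image of $\lim F(X_j)$ is a subgroup of $\ZZ$ whose closure contains $1$, so it is $\ZZ$. We thus have a compatible family of words of exponent sum $1$. In each word, keep only the letters at which the running exponent sum passes from $0$ to $1$ or from $1$ to $0$. This operation respects free cancellation and substitution of letters, and its result is an alternating word.
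\end{proof}

\subsection{Proof of the embedding theorem}

\begin{theorem}\label{main}
Let $\II$ be a finite category. For a sequent $\varphi(\mathbf x)\vdash\psi(\mathbf x)$, the following statements are equivalent.
\begin{enumerate}
\item It is valid in every regular Mal'tsev category.
\item It is valid in the category $\Sol$ of finite solvable heaps.
\item $\psi(\mathbf x)$ is true in $H\circ X_\varphi$.
\end{enumerate}
There is an algorithm which, given $\II$ and the sequent, decides whether they hold. Moreover, there is a faithful and conservative regular functor
$$\MM(\II)\longrightarrow\Sol^{\mathbb N},$$
which consequently reflects finite limits and regular epimorphisms.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is Proposition~\ref{freeheap}.

Assume (2), and write $\psi$ as $\exists\mathbf y$ followed by finitely many equations. For each level $V$, the image of $H\circ X_\varphi$ in $(\hF/V)\circ X_\varphi$ is a diagram of finite solvable heaps in which $\varphi(\mathbf x)$ is true. So the equations have a solution modulo $V$ in elements of exponent sum $1$. By compactness they have an exact solution of exponent sum $1$ in $\hF\circ X_\varphi$.

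Each equation has the form $fz=gz'$, where $f,g$ are maps of finite sets and each of $z,z'$ is either an unknown or one of the letters $\mathbf x$. Such a letter is the image of a new unknown in $\hF(\{*\})$, because $*$ is the only element of this group with exponent sum $1$. The system therefore describes the limit of a finite diagram as in Corollary~\ref{heapsolution}. That corollary gives a solution in $H\circ X_\varphi$, which is (3).

For decidability we use McKinsey's argument~\cite{mckinsey}. Search in parallel for alternating words witnessing (3) and for a diagram of finite solvable heaps refuting (2). Exactly one search terminates.

Up to isomorphism there are countably many diagrams $\II\to\Sol$. Each induces a regular functor $\MM(\II)\to\Sol$, and together these give a regular functor to $\Sol^{\mathbb N}$. Every monomorphism of $\MM(\II)$ is isomorphic to an inclusion $[\varphi\wedge\psi]\to[\varphi]$. By (2)$\Rightarrow$(1), it is invertible as soon as its image is. Applying this to equalisers shows that the functor is faithful. It therefore reflects monomorphisms, and hence isomorphisms.
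\end{proof}

\section{Applications}\label{sec:applications}

An $n$-ary relation is the image of a span with $n$ legs, and a reflexive relation is the image of a reflexive graph. Finitely many such spans and graphs form a diagram over a finite category. Theorem~\ref{main} therefore gives the following.

\begin{corollary}
Consider inclusions between expressions built from relation variables by composition, intersection, converse, identity relations and total relations. Some variables may be required to be reflexive. Such an inclusion holds in all regular Mal'tsev categories if and only if it holds for relations between finite solvable heaps, and this is decidable. The same is true of inclusions between regular formulas in relations of any arities.
\end{corollary}

For pointed categories, add to the language a constant $0$ of each sort.

\begin{corollary}
A sequent over a finite category, in the language with $0$, is valid in all pointed regular Mal'tsev categories if and only if it is valid in the category of finite solvable groups. This is decidable. In particular, pointed regular Mal'tsev categories, semi-abelian categories and groups have the same valid sequents.
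\end{corollary}

\begin{proof}
Adjoin a new initial object $o$ to $\II$, add a free variable $z$ of sort $o$, and replace each constant $0$ by the appropriate image of $z$. In a diagram of finite solvable heaps, a value of $z$ makes all the heaps into groups and all the maps into group homomorphisms. So, if the original sequent is valid for finite solvable groups, the new one is valid in $\Sol$, and hence in every regular Mal'tsev category. In a pointed category, interpreting $o$ as the zero object recovers the original sequent. Finite solvable groups form a pointed regular Mal'tsev category, so these conditions are all equivalent, and Theorem~\ref{main} decides them.
\end{proof}

An \emph{idempotent strong linear Mal'tsev condition} is a finite set of identities with at most one operation symbol on each side, which includes $t(x,\dots,x)=x$ for each of its symbols $t$.

\begin{corollary}
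For such a condition, the following statements are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item It is satisfied by terms in every congruence permutable variety.
\item It is satisfied by terms in the variety of groups.
\item It is satisfied by term operations in each finite solvable group.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3). If $V$ is the level defined by $Q$, then $\hF(X)/V(X)$ is the group of $X$-ary term operations of $Q$. So (3) and compactness give a solution in $\hF$, whose components have exponent sum $1$ by idempotence. Corollary~\ref{heapsolution} gives a solution in $H$. A congruence permutable variety has a Mal'tsev term~\cite{maltsev}. Apply Lemma~\ref{catalan} with every $P_n$ equal to its free algebra functor, $\alpha$ the identity and $\rho$ that term. This transports the solution and proves (1). For decidability, search in parallel for a solution in $H$ and for a finite solvable group without a solution.
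\end{proof}

We end with two limits on possible improvements of Theorem~\ref{main}.

\begin{example}\label{nilpotent}
Finite nilpotent heaps do not suffice. Let $\II$ be the cyclic group of order $6$, with generator $\sigma$, and consider
$$\sigma^2x=x\ \wedge\ \sigma^3y=y\quad\vdash\quad\exists z\ (\sigma z=z).$$
Here $X_\varphi$ is the union of an orbit of size $2$ and an orbit of size $3$. No letter is fixed by $\sigma$, so no element of $H\circ X_\varphi$ is fixed. By Theorem~\ref{main}, the sequent fails in some finite solvable heap.

On the other hand, a non-empty finite nilpotent heap is the product of its Sylow quotients, and $\sigma$ acts on each of them. Suppose that the premise holds. In a factor of odd order, the fixed points of $\sigma^2$ form a non-empty subheap, which has odd order, so $\sigma$ fixes one of them. In the remaining factor, the number of fixed points of $\sigma^3$ is a power of $2$, so again $\sigma$ fixes one of them. The sequent thus holds in all finite nilpotent heaps.
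\end{example}

\begin{example}\label{infinite}
The finite category $\II$ cannot be replaced by a finitely presented one. Let $\II$ be a finitely presented group with unsolvable word problem. It acts faithfully on the free heap on its underlying set. Hence the sequent $\top\vdash gx=x$ is valid in all regular Mal'tsev categories exactly when $g=1$, which is undecidable. Such a group is not residually finite, so finite heaps do not suffice either.
\end{example}

\end{document}
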